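# Numerical cohomology of lattices from one Cauchy–Schwarz inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** T. McMurray Price proved that Gaussian sums define a left-exact rank on the category of Euclidean lattices, that this category has a unique numerical cohomology, and that this cohomology is the one of van der Geer and Schoof. We give a short proof of the whole statement. The difficult part is the inequality $\operatorname{rk}(gf)\le\operatorname{rk}(g)$. It was previously deduced from a correlation theorem of Regev and Stephens-Davidowitz, and we obtain it directly by computing one inner product. Beyond linear algebra and elementary integration, the proof uses only Poisson summation for the Gaussian.

## 1. The theorem

A *lattice* $L$ is a discrete subgroup of a finite-dimensional Euclidean space. Write $L_{\mathbb R}$ for its span, $\operatorname{vol}L$ for its covolume in $L_{\mathbb R}$, and $L^*\subset L_{\mathbb R}$ for its dual. Put
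$$\rho(x)=e^{-\pi|x|^2},\qquad \rho(S)=\sum_{x\in S}\rho(x).$$
Poisson summation [S, Ch. VII, §6] states that
$$\rho(L^*)=\operatorname{vol}(L)\,\rho(L).\tag{1}$$

The morphisms of the category $\mathbf{Lat}$ are the group homomorphisms $f:L\to M$ with $|fx|\le|x|$ for all $x$. By homogeneity and density, they extend to linear contractions $L_{\mathbb R}\to M_{\mathbb R}$.

Kernels in $\mathbf{Lat}$ are the usual ones. Cokernels are orthogonal projections along the span of the image, because a contraction that kills a subspace factors, as a contraction, through the projection along it. So the *short exact sequences* (kernel–cokernel pairs) are, up to isometry,
$$0\to A\to B\xrightarrow{\,p\,}C\to0,\tag{2}$$
where $A=B\cap A_{\mathbb R}$, the map $p$ is orthogonal projection along $A_{\mathbb R}$, and $C=p(B)$. A basis of $A$ extends to a basis of $B$, and the added vectors project to a basis of $C$. Hence $C$ is a lattice and $\operatorname{vol}B=\operatorname{vol}A\cdot\operatorname{vol}C$.

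The following definitions are Price's [P].

* A *rank* is a nonnegative real function on morphisms with $\operatorname{rk}(gf)\le\min(\operatorname{rk}f,\operatorname{rk}g)$. Put $\ell(L)=\operatorname{rk}(\mathrm{id}_L)$. The rank is *left-exact* if $\operatorname{rk}f=\ell(L)-\ell(\operatorname{Ker}f)$ for every $f:L\to M$.
* The *alternating sums* of a sequence $e_0,e_1,\dots$ are $s_k=e_k-e_{k-1}+\dots\pm e_0$. Thus $s_k+s_{k-1}=e_k$.
* A *numerical δ-functor* is a sequence $(T^k)_{k\ge0}$ of nonnegative real functions on objects such that, for every sequence (2), all alternating sums of
$$T^0(A),\ T^0(B),\ T^0(C),\ T^1(A),\ T^1(B),\ T^1(C),\ \dots$$
are nonnegative.
* It is *effaceable* if for every $A$, every $k\ge1$ and every $\varepsilon>0$, some sequence (2) beginning with $A$ has $T^k(B)\le\varepsilon$.

**Theorem** (Price [P, Corollary 8.6 and Theorems 2.7, 10.14, 11.5]). *Define*
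$$h^0(L)=\log\rho(L),\qquad h^1(L)=\log\rho(L)+\log\operatorname{vol}L,\qquad h^k(L)=0\quad(k\ge2).$$

*(a) The formula $\operatorname{rk}(f:L\to M)=h^0(L)-h^0(\operatorname{Ker}f)$ defines a left-exact rank on $\mathbf{Lat}$, with $\ell=h^0$.*

*(b) The sequence $h=(h^k)$ is a numerical δ-functor.*

*(c) It is effaceable.*

*(d) It is the only effaceable numerical δ-functor with $T^0=\ell$.*

By (1), $h^1(L)=h^0(L^*)$. Also $h^0-h^1=-\log\operatorname{vol}$. These are the invariants and the Euler characteristic of van der Geer and Schoof [GS].

## 2. Previous proofs and what is new

Price proves (b) and (c) from (a), using a numerical zig-zag lemma, estimates for "tight" lattices, and a limit over resolutions. He remarks [P, Remark 10.15] that it would probably be simpler to start from the explicit formulas and check the inequalities one at a time. Those inequalities are known. The main one, $h^0(B)\le h^0(A)+h^0(C)$, is due to Quillen and Groenewegen; see [G] and Bost [B].

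The shortest earlier route I know combines that remark with Price's proof of (a). The remark does not shorten (a), which is the difficult part. Including the work it takes from Regev and Stephens-Davidowitz [RS], the proof of (a) has six steps.

1. A theta identity and Cauchy–Schwarz give a quartic inequality for Gaussian masses of cosets [RS, Theorem 2.1].
2. The AM–GM inequality turns it into an additive inequality [RS, Corollary 2.2].
3. A sum over cosets gives monotonicity under passage to a sublattice [RS, Proposition 4.3].
4. A second sum over cosets gives positive correlation of sublattices [RS, Theorem 5.1].
5. This is applied to a graph in an auxiliary lattice, which handles strict contractions [P, Lemma 8.4].
6. Rescaling and a limit handle all contractions [P, Theorem 8.5].

**What is new** is the identity (4) below, which involves *two* lattices and an arbitrary contraction between them. It reduces these six steps to one use of Cauchy–Schwarz and one sum over cosets. Its proof is about as long as that of step 1 alone. The quartic inequality, the correlation theorem and the approximation by strict contractions are no longer needed.

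I claim novelty for the proof, and not for the inequality in the Lemma below. Its cases of a change of metric and of an inclusion are [RS, Propositions 4.2 and 4.3]. The former is proved there through Hessians and covariances. Theta ranks are also treated by Bost and Charles [BC], who, as I recall, credit such monotonicity to Banaszczyk as well. My step-by-step comparison is with [P] and [RS].

Several ideas are borrowed. Passing to sums and differences and then applying Cauchy–Schwarz is the method of [RS], whose theta identity is the case $A=B$, $f=\mathrm{id}$ of (4). The isometric dilation of a contraction is standard, and Price's graph is a discrete version of it. Part (b) follows Price's remark, part (c) uses a symmetric variant of his embedding, and part (d) is his argument in condensed form.

Section 3 contains the complete proof. Section 4 is not needed for it. There we recover Price's description by resolutions, and give a short proof of his zig-zag lemma with a smaller error term.

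## 3. Proof

**Lemma.** *Let $f:V\to W$ be a linear map of Euclidean spaces with $\|f\|\le1$. Let $A\subset V$ and $B\subset W$ be lattices, not necessarily spanning, with $f(A)\subset B$. Then for all $x\in V$,*
$$\frac{\rho(A+x)}{\rho(A)}\le\frac{\rho(B+fx)}{\rho(B)}.$$

*Proof.* Let $U$ be a second copy of $V$. The map
$$v\mapsto\bigl(fv,\ (1-f^*f)^{1/2}v\bigr)$$
is a linear isometric embedding, and we use it to regard $V$ as a subspace of $W\oplus U$. Then $A$ is a discrete subgroup of $G=B\times U$. Give $G$ the product of counting measure and Lebesgue measure. Every translate of $\rho$ on $U$ has integral $1$, so
$$\int_G\rho(z+u)\,dz=\rho(B+fu)\qquad(u\in V).\tag{3}$$

Put $\sigma=\sqrt\rho$. The parallelogram law says that $\sigma(y+w)\,\sigma(y-w)=\rho(y)\rho(w)$. For $x\in V$, define a function on $G/2A$ by
$$F_x(z)=\sum_{a\in A}\sigma(z+x+2a).$$
We integrate over $G/2A$ by integrating over a fundamental domain. One may take the points of $G$ whose orthogonal projection to $A_{\mathbb R}$ lies in a half-open fundamental parallelepiped of $2A$.

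For $u,v\in V$ we have
$$
\begin{aligned}
\int_{G/2A}F_{u+v}\,F_{u-v}
&=\sum_{a\in A}\int_G\sigma(z+u+v+2a)\,\sigma(z+u-v)\,dz\\
&=\sum_{a\in A}\rho(v+a)\int_G\rho(z+u+a)\,dz\\
&=\rho(A+v)\,\rho(B+fu).
\end{aligned}\tag{4}
$$
The first line unfolds the sum defining $F_{u-v}$ into an integral over $G$; all terms are positive, so Tonelli's theorem applies. The second is the parallelogram law with $y=z+u+a$ and $w=v+a$. The third uses (3) and $fa\in B$.

Take $(u,v)=(\pm x,0)$ and $(u,v)=(0,x)$. Since $\rho(B-fx)=\rho(B+fx)$, we obtain, in $L^2(G/2A)$,
$$\|F_x\|^2=\|F_{-x}\|^2=\rho(A)\,\rho(B+fx),\qquad\langle F_x,F_{-x}\rangle=\rho(A+x)\,\rho(B).$$
The Lemma is now the Cauchy–Schwarz inequality $\langle F_x,F_{-x}\rangle\le\|F_x\|\,\|F_{-x}\|$. ∎

**Proof of (a).** Let $L\xrightarrow{f}M\xrightarrow{g}N$ be morphisms, and put $A=\operatorname{Ker}(gf)$ and $B=\operatorname{Ker}g$. Then $f$ induces an injection of groups $L/A\to M/B$. By the Lemma,
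$$\frac{\rho(L)}{\rho(A)}=\sum_{x\in L/A}\frac{\rho(A+x)}{\rho(A)}\le\sum_{x\in L/A}\frac{\rho(B+fx)}{\rho(B)}\le\frac{\rho(M)}{\rho(B)}.$$
Taking logarithms gives $\operatorname{rk}(gf)\le\operatorname{rk}g$.

The inclusions $\operatorname{Ker}f\subset\operatorname{Ker}(gf)\subset L$ give $0\le\operatorname{rk}(gf)\le\operatorname{rk}f$. Finally $h^0(0)=0$, so $\ell=h^0$, and left-exactness holds by definition. ∎

**Proof of (b).** Every lattice contains $0$, so $h^0(L)$ and $h^1(L)=h^0(L^*)$ are nonnegative.

Fix a sequence (2). The function $h^0-h^1=-\log\operatorname{vol}$ is additive on it. Hence $s_5=0$, and therefore $s_k=0$ for all $k\ge5$. Computing forwards from $s_0$ and backwards from $s_5$ gives
$$s_0=h^0(A),\quad s_1=\operatorname{rk}p,\quad s_2=h^0(C)-\operatorname{rk}p,\quad s_3=h^0(B^*)-h^0(C^*),\quad s_4=h^0(C^*).$$
Clearly $s_0,s_1,s_4\ge0$. By (a), $\operatorname{rk}p\le\operatorname{rk}(\mathrm{id}_C)$, so $s_2\ge0$. For $\xi\in C^*$ and $b\in B$ we have $\langle\xi,b\rangle=\langle\xi,pb\rangle\in\mathbb Z$. Thus $C^*\subset B^*$, and $s_3\ge0$. ∎

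**Proof of (c).** Only $k=1$ needs an argument. Given $A$ and a positive integer $n$, put $t=\sqrt{1+n^2}$ and $B_n=t^{-1}(A\oplus A)$. The map
$$A\to B_n,\qquad x\mapsto t^{-1}(x,nx)$$
is isometric. Its image is the intersection of $B_n$ with the subspace $\{(y,z):z=ny\}$, so it begins a sequence (2). Since $B_n^*=tA^*\oplus tA^*$, dominated convergence gives
$$h^1(B_n)=2\log\sum_{\xi\in A^*}e^{-\pi(1+n^2)|\xi|^2}\longrightarrow0\qquad(n\to\infty).\qquad∎$$

**Proof of (d).** Let $T$ be a numerical δ-functor and let $k\ge1$. For any sequence (2), the inequalities $s_{3k}\ge0$ and $s_{3k+1}\ge0$ read
$$0\le T^k(A)-s_{3k-1}\le T^k(B).\tag{5}$$
If $T$ is effaceable, it follows that $T^k(A)$ is the supremum of $s_{3k-1}$ over all sequences (2) beginning with $A$. But $s_{3k-1}$ involves only $T^0,\dots,T^{k-1}$. By induction, $T^0$ determines $T$. ∎

This completes the proof of the Theorem.

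## 4. Complements

### 4.1. Price's resolutions

Price defines $h^1(L)$ as the limit of $s_2$ along sequences
$$0\to L\to P_n\otimes L\to(P_n/\mathbb Z)\otimes L\to0,$$
where $P_n$ is generated by two orthogonal vectors of length at most $1/n$. As in (c),
$$h^1(P_n\otimes L)\le2\log\rho(nL^*)\longrightarrow0.$$
So (5) shows that his limit exists and equals our $h^1(L)$. In the other degrees his approximating sequences are constant, equal to $h^0(L)$ in degree $0$ and to $0$ in degrees at least $2$.

### 4.2. Coherent sheaves

The proof of (d) uses nothing about lattices. So the same axioms characterize $\dim H^k(X,\mathcal F)$ for coherent sheaves on a closed subscheme $X\subset\mathbb P^r_K$, with $K$ a field, essentially as in [P, §5].

Indeed, the long exact sequence makes these dimensions a numerical δ-functor. Multiplication by $(x_0^n,\dots,x_r^n)$ embeds $\mathcal F$ in $\mathcal F(n)^{r+1}$. By Serre's vanishing theorem, that sheaf has no higher cohomology for large $n$, which gives effaceability.

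### 4.3. The numerical zig-zag lemma

We did not need [P, Theorem 6.1], but it too has a short proof. Work in any category with a zero object, kernels and a left-exact rank. Write $\operatorname{nul}u=\ell(\operatorname{Ker}u)$.

Let $A\xrightarrow{f}B\xrightarrow{g}C$ be maps of complexes that vanish in negative degrees. Denote the differentials by $a_i:A^i\to A^{i+1}$, $b_i$ and $c_i$. Assume that each $f_i$ is a kernel of $g_i$, and put
$$d_i=\ell(A^i)-\ell(B^i)+\ell(C^i)=\ell(C^i)-\operatorname{rk}g_i\ \ge0.$$
Put $h^i_\bullet(A)=\operatorname{nul}a_i-\operatorname{rk}a_{i-1}$, and likewise for $B$ and $C$.

**Proposition.** *If $d_i\le\varepsilon$ for all $i$, then the alternating sums of $h^0_\bullet(A),h^0_\bullet(B),h^0_\bullet(C),h^1_\bullet(A),\dots$ satisfy*
$$s_k\ge-\left\lfloor\frac{k+3}{6}\right\rfloor\varepsilon.$$

Price's bound is $-(k+1)\varepsilon$. He notes that it can be improved.

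*Proof.* If $vu=0$, then $u$ factors through $\operatorname{Ker}v$, so $\operatorname{rk}u\le\operatorname{nul}v$. For arbitrary composable $u$ and $v$, apply this to the restriction of $u$ to $\operatorname{Ker}(vu)$. That restriction has kernel $\operatorname{Ker}u$, so its rank is $\operatorname{nul}(vu)-\operatorname{nul}u=\operatorname{rk}u-\operatorname{rk}(vu)$. This gives Sylvester's inequality
$$\operatorname{rk}u-\operatorname{nul}v\le\operatorname{rk}(vu).\tag{6}$$

Let $\gamma_i$ be the restriction of $g_i$ to $\operatorname{Ker}b_i$. Since $f_{i+1}$ is monic, a map to $B^i$ is killed by both $g_i$ and $b_i$ exactly when it factors through $\operatorname{Ker}a_i\to B^i$. Therefore
$$\operatorname{nul}\gamma_i=\operatorname{nul}a_i,\qquad\operatorname{rk}\gamma_i=\operatorname{nul}b_i-\operatorname{nul}a_i.$$
Let $\beta_i:B^{i-1}\to\operatorname{Ker}b_i$ be induced by $b_{i-1}$, so that $\operatorname{rk}\beta_i\ge\operatorname{rk}b_{i-1}$. We have $\gamma_i\beta_i=c_{i-1}g_{i-1}$ and $c_i\gamma_i=0$. Applying (6) to each of the two factorizations gives
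$$
\begin{aligned}
\operatorname{rk}b_{i-1}-\operatorname{nul}a_i&\le\operatorname{rk}(\gamma_i\beta_i)\le\operatorname{rk}c_{i-1},\\
\operatorname{rk}c_{i-1}-d_{i-1}=\operatorname{rk}g_{i-1}-\operatorname{nul}c_{i-1}&\le\operatorname{rk}(\gamma_i\beta_i)\le\operatorname{rk}\gamma_i\le\operatorname{nul}c_i.
\end{aligned}\tag{7}
$$

Put $\Delta_i=d_i-d_{i-1}+\dots\pm d_0$, with $\Delta_i=0$ for $i<0$. Then
$$
\begin{aligned}
s_{3i}&=\operatorname{nul}a_i-\operatorname{rk}b_{i-1}+\operatorname{rk}c_{i-1}-\Delta_{i-1},\\
s_{3i+1}&=\operatorname{rk}\gamma_i-\operatorname{rk}c_{i-1}+\Delta_{i-1},\\
s_{3i+2}&=\operatorname{nul}c_i-\operatorname{rk}\gamma_i-\Delta_{i-1}.
\end{aligned}
$$
Indeed, the formula for $s_0$ is correct, and consecutive right-hand sides add up to $h^i_\bullet(B)$, $h^i_\bullet(C)$ and $h^{i+1}_\bullet(A)$.

By (7), the three expressions are at least $-\Delta_{i-1}$, $-\Delta_{i-2}$ and $-\Delta_{i-1}$ respectively. Since $0\le d_j\le\varepsilon$, each of these is at least $-\lceil i/2\rceil\varepsilon$. With $i=\lfloor k/3\rfloor$, this is the stated bound. ∎
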